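\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{\bf Deninger's formula for $L(E,3)$\\ with functions of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

{\bf 1.} Goncharov [G1] proved Deninger's conjecture [D]: for an elliptic curve $E$ over $\Q$, the number $L(E,3)$ is given by double Eisenstein--Kronecker series evaluated on the divisors of certain rational functions. These functions come from a modular curve through a transfer in $K$-theory, and the proof gives no control over them.

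We show that, whatever the conductor of $E$, they can be chosen of degree at most $7$, with each zero and pole defined over a number field of degree at most $5$. For some curves functions of degree at most $5$ do not suffice. We also obtain an absolute bound, which is not explicit, for the analogous formula at $s=4$.

\medskip\noindent
{\bf 2. The double Eisenstein--Kronecker series.}
Fix a nonzero holomorphic $1$-form $\omega$ on $E$ defined over $\R$. Let $\Gamma$ be its period lattice, $\Omega=\int_{E(\R)}\omega$ and $A(\Gamma)={\rm area}(\C/\Gamma)/\pi$. Put $(z,\gamma)=\exp((z\bar\gamma-\bar z\gamma)/A(\Gamma))$ and
$$
K_3(x,y,z)=\sum_{\gamma_1+\gamma_2+\gamma_3=0}
\frac{(x,\gamma_1)(y,\gamma_2)(z,\gamma_3)(\bar\gamma_3-\bar\gamma_2)}
{|\gamma_1|^2|\gamma_2|^2|\gamma_3|^2},
$$
where the $\gamma_i$ are nonzero elements of $\Gamma$. We extend $K_3$ to divisors by linearity in each argument.

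\medskip\noindent
{\bf 3. Cocycles of weight three.}
For a field $F$ of characteristic zero, $B_2(F)$ is generated by symbols $\{x\}_2$, $x\in\mathbb P^1(F)$. The relations are $\{0\}_2=\{1\}_2=\{\infty\}_2=0$ and the five-term relations among the cross-ratios $r$ of five distinct points. There is a map
$$
\delta:B_2(F)\otimes F^*\otimes\Q\longrightarrow\Lambda^3F^*\otimes\Q,\qquad
\{f\}_2\otimes g\longmapsto(1-f)\wedge f\wedge g .
$$
The elements of its kernel are the {\it cocycles}. The space $\cI(F)$ of {\it coboundaries} is spanned by the elements $\{f\}_2\otimes f$. Goncharov defined a homomorphism
$$
c_{2,3}:K_4(F)\longrightarrow{\rm Ker}\,\delta/\cI(F),
$$
which we recall in s.~2.5.

\medskip\noindent
{\bf 4. Special values of $L$-functions.}
The degree of a rational function on a curve is its degree as a map to $\mathbb P^1$; constants have degree $0$. The degree of a point is the degree of its residue field over the ground field. Let $f_E$ be the conductor of $E$.

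\begin{theorem}\label{main}
For every elliptic curve $E$ over $\Q$ there are finitely many $f_i,g_i\in\Q(E)^*$, $f_i\ne1$, with the following properties.

a) One has $\deg f_i\le7$ and $\deg g_i\le5$. Every zero and pole of $f_i$, $1-f_i$, $g_i$ has degree at most $5$.

b) One has
\begin{equation}\label{c1}
\sum_i(1-f_i)\wedge f_i\wedge g_i=0\quad\mbox{in }\Lambda^3\Q(E)^*,
\end{equation}
\begin{equation}\label{c2}
\sum_i{\rm ord}_x(g_i)\{f_i(x)\}_2=0\quad\mbox{in }B_2(\bar\Q)\quad\mbox{for all }x\in E(\bar\Q).
\end{equation}

c) For some $q\in\Q^*$,
\begin{equation}\label{L}
L(E,3)=q\Bigl(\frac{2\pi A(\Gamma)}{f_E}\Bigr)^2\Omega\cdot
\sum_iK_3\bigl({\rm div}\,g_i,\ {\rm div}\,f_i,\ {\rm div}(1-f_i)\bigr).
\end{equation}
\end{theorem}

Without a) this is Theorem 1.1 of [G1], combined with modularity [BCDT]. The bounds are close to the best possible.

\begin{theorem}\label{lower}
Suppose that $E(\Q)=\{O\}$ and that $f_i,g_i\in\Q(E)^*$ satisfy (\ref{c1}). The sum in (\ref{L}) vanishes in each of the following cases:

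a) $\deg f_i\le5$ for all $i$;

b) all zeros and poles of the $f_i$, $1-f_i$, $g_i$ have degree at most $2$.
\end{theorem}

This applies, for example, to $y^2=x^3+6$. Since $L(E,3)\ne0$, the least uniform bound for $\deg f_i$ is $6$ or $7$. The least uniform bound for the points is $3$, $4$ or $5$. We have not been able to decide between these values.

\medskip\noindent
{\bf 5. Arbitrary curves and higher $K$-groups.}
Throughout the paper $X$ is a smooth projective geometrically connected curve of genus $p\ge1$ over a number field $k$, with a point $O\in X(k)$.

\begin{theorem}\label{curves}
For every $\kappa\in K_4(X)$ the class $c_{2,3}(\kappa)$ over $k(X)$ has a representative $\sum q_i\{f_i\}_2\otimes g_i$, $q_i\in\Q$, such that
$$
\deg f_i\le10p-2,\qquad\deg g_i\le5p,
$$
and all zeros and poles of $f_i$, $1-f_i$, $g_i$ have degree at most $5p$. If $p=1$, one can also require $\deg f_i\le7$.
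\end{theorem}

A bound of the same kind holds for every $K$-group.

\begin{theorem}\label{all}
For $m,p\ge1$ there is a constant $C=C(m,p)$, independent of $X$ and $k$, with the following property. The image of any element of $K_m(X)$ in $H_m(GL(k(X)),\Q)$ is represented by a cycle of the bar complex of $GL_C(k(X))$ in which all matrix entries have degree at most $C$.
\end{theorem}

Goncharov and Rudenko [GR] attached to an element of $K_6$ of a field the class of a weight four cocycle $\sum q_i\{f_i\}_3\otimes g_i$. Applying this to $K_6(E)$, they obtained the analogue of (\ref{L}) for $L(E,4)$.

\begin{corollary}\label{four}
The Goncharov--Rudenko class of any element of $K_6(X)$ has a representative in which the degrees of $f_i$ and $g_i$ are bounded in terms of $p$ alone. In particular, their formula for $L(E,4)$ holds with functions of absolutely bounded degree.
\end{corollary}

\noindent
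{\bf 6. Earlier work.}
The regulator on $K_4$ of curves was also studied by de Jeu [J]. Brunault [Br] constructed explicit cocycles on modular curves from modular units, and Brunault and Zudilin [BZ] computed their regulators. Those functions depend on the level.

The closest bound on degrees is due to Bolbachan [Bo]. He showed that over an algebraically closed field, $B_2$ of the function field of an elliptic curve is generated by functions of degree at most $3$. His argument chooses individual zeros and poles, which one cannot do over $\Q$. For $\mathbb P^1$, Rudenko [R] used a degree filtration on polylogarithmic complexes. Wendt [We], following Takahashi and Knudson, described the homology of $GL_3$ of an affine elliptic curve in terms of vector bundles.

Several of our tools are borrowed. The rank filtration goes back to Quillen [Q], and complexes of tuples of vectors to Lee and Szczarba [LS]. Lowering determinants by inserting a short vector is the idea of Ash and Rudolph [AR]. Deletion--contraction complexes appear in [ABGW], and a map from a graph complex to Waldhausen's construction appears in [BCGP]. The map $T$ of s.~2.3 is Goncharov's [G3] in the case of generic flags.

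\medskip\noindent
{\bf 7. The structure of the paper.}
In chapter 2 we represent a class in $K_4(X)$ by configurations of five vectors and use Riemann--Roch to make their determinants small. This destroys general position, so we extend Goncharov's cocycle to all configurations. The functional equation for this extension is proved in the appendix. Chapter 3 contains the proofs of Theorems \ref{main}--\ref{curves}. Chapter 4 contains those of Theorem \ref{all} and Corollary \ref{four}.

From now on $B_2(F)$ and $F^*$ are tensored with $\Q$ wherever they occur as groups of symbols. In particular, signs of determinants do not matter in the second factor of $B_2(F)\otimes F^*$.

\section{Configurations on a curve and algebraic $K$-theory}

{\bf 1. The complex of all configurations.}
Let $R$ be a Dedekind domain or a field, with fraction field $F$. An {\it $m$-configuration} $v=(P;v_1,\dots,v_m)$ is a finitely generated projective $R$-module $P$ together with elements spanning $P\otimes F$. Its {\it rank} is that of $P$. Zero vectors and repetitions are allowed.

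For a set of indices $I$, let $P_I$ be the intersection of $P$ with the $F$-span of the $v_i$, $i\in I$. Put
$$
d_jv=(P_{\{i\ne j\}};v_1,\dots,\hat v_j,\dots,v_m),\qquad
c_jv=(P/P_{\{j\}};v_1,\dots,\hat v_j,\dots,v_m).
$$
Iterating these operations gives the subquotients $P_J/P_I$, so they commute like the faces of a cube. Let $\cC_m(R)$ be the $\Q$-vector space on the isomorphism classes of $m$-configurations, with those of rank zero set equal to $0$. Then
$$
\partial=\sum_j(-1)^j(d_j-c_j)
$$
makes $\cC_*(R)$ a complex, and $\cC_*(R)\to\cC_*(F)$ is a map of complexes.

\medskip\noindent
{\bf 2. The key result.}
Let $R$ be the coordinate ring of $X-\{O\}$. Call $I$ a {\it base} of $v$ if $(v_i)_{i\in I}$ is a basis of $P\otimes F$. Its {\it index} is
$$
\iota(I)=\dim_k\Bigl(P\Big/\sum_{i\in I}Rv_i\Bigr).
$$
The {\it degree} of $v$ is the largest index of a base. We say that $v$ is {\it $D$-small} if all indices are at most $D$ and at most one base has index $D$.

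\begin{lemma}\label{faces}
Passing to a face does not increase the degree. The $D$-small configurations span a subcomplex.
\end{lemma}

{\bf Proof.} It suffices to embed the set of bases of a face into that of $v$ without decreasing indices. If the face has the same rank as $v$, it has the same module, and we take $I\mapsto I$. Otherwise we take $I\mapsto I\cup\{j\}$. The torsion module which defines the index of $I$ is then a submodule (for $d_j$) or a quotient (for $c_j$) of the one for $I\cup\{j\}$. \hfill$\Box$

\medskip
Extend $P$ to a vector bundle $\cE(v)$ on $X$ by taking $\sum_i\mathcal O_{X,O}v_i$ as the stalk at $O$. The $v_i$ are global sections of it. For a base $I$, the section $\Delta_I=\bigwedge_{i\in I}v_i$ of $\det\cE(v)$ satisfies
\begin{equation}\label{index}
\iota(I)+{\rm ord}_O\Delta_I=\deg\cE(v).
\end{equation}
Some $\Delta_I$ is nonzero at $O$. Hence the degree of $v$ equals $\deg\cE(v)$.

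\begin{theorem}\label{reduce}
Every class in $H_m(\cC_*(R))$ is represented by a linear combination of $mp$-small configurations.
\end{theorem}

{\bf Proof.} Put $D=mp$, and let $\bar\cC$ be the quotient of $\cC_*(R)$ by the $D$-small configurations. We must show that $H_m(\bar\cC)=0$. Filter $\bar\cC$ by the pair (rank, degree), ordered lexicographically. This order is a well-ordering, so it suffices to show that every graded piece has $H_m=0$.

We first describe the pieces. If $v_j=0$, the faces $d_jv$ and $c_jv$ cancel. If $v_j\ne0$, then $c_j$ lowers the rank. The face $d_j$ preserves both rank and degree exactly when the remaining vectors still generate the stalk at $O$.

For a vector bundle $\cE\ne0$, let $C(\cE)$ be spanned by the tuples of global sections which generate the stalk at $O$; other tuples count as zero. Give it the differential
$$
(v_1,\dots,v_n)\longmapsto\sum_{j:\ v_j\ne0}(-1)^j(v_1,\dots,\hat v_j,\dots,v_n).
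$$
Let $\bar C(\cE)$ be its quotient by the $D$-small tuples. The graded pieces of $\bar\cC$ are direct sums of the complexes of coinvariants $\bar C(\cE)_{{\rm Aut}\,\cE}$. Let $N$ be the rank of $\cE$.

i) Suppose that $\deg\cE>Np$. By Riemann--Roch,
$$
\chi(\cE(-O))=\deg\cE-Np>0 .
$$
So $\cE$ has a section $u\ne0$ vanishing at $O$. Put $h(v_1,\dots,v_n)=(u,v_1,\dots,v_n)$. By Nakayama's lemma, adjoining $u$ does not change whether a tuple generates the stalk at $O$. Therefore $\partial h+h\partial=-{\rm id}$ on $C(\cE)$.

By (\ref{index}), a base containing $u$ has index less than $\deg\cE$. So $h$ preserves $D$-smallness, and $\bar C(\cE)$ is acyclic. The group ${\rm Aut}\,\cE$ acts freely on the generating tuples. Thus $\bar C(\cE)$ is an acyclic complex of free $\Q[{\rm Aut}\,\cE]$-modules, bounded below. Its coinvariants are acyclic too.

ii) Suppose that $\deg\cE\le Np$. We claim that $\bar C(\cE)$ is zero in degree $m$. If $N>m$, no $m$-tuple generates the stalk. If $N<m$, then $\deg\cE<D$ and all tuples are $D$-small. If $N=m$, then $\deg\cE\le D$ and a generating $m$-tuple has just one base, so it is $D$-small. \hfill$\Box$

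\medskip\noindent
{\bf 3. From matrices to configurations.}
Let $R$ be as in s.~1. For a subgroup $G\subset GL_N(R)$, the homology $H_{m-1}(G,\Q)$ is computed by $m$-tuples $a=(a_1,\dots,a_m)$ of elements of $G$ modulo left translation, with $\partial a=\sum(-1)^j(\dots,\hat a_j,\dots)$.

Write $a_s^t$ for the $t$-th column of $a_s$. For $i\in\{0,\dots,N\}^m$, let $P(i)$ be the intersection of $R^N$ with the $F$-span of the columns $a_s^t$ with $t\le i_s$. Let $e_1,\dots,e_m$ be the unit multi-indices, $e=\sum e_s$ and $|i|=\sum i_s$. For $i\in\{0,\dots,N-1\}^m$ put
$$
w(i)=\bigl(P(i+e)/P(i);\ a_1^{i_1+1},\dots,a_m^{i_m+1}\bigr),\qquad T(a)=\sum_iw(i).
$$
We have $c_jw(i)=d_jw(i+e_j)$ if $i_j<N-1$, and $c_jw(i)=0$ if $i_j=N-1$. So only the faces $d_jw(i)$ with $i_j=0$ survive in $\partial T(a)$. This gives $\partial T=T\partial$.

\medskip\noindent
{\bf 4. A cocycle on arbitrary configurations.}
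Let $F$ be a field of characteristic zero. An $m$-configuration $v$ over $F$ is determined by its space of linear relations $\Lambda\subset F^m$. The {\it dual} configuration $v^*$ corresponds to $\Lambda^\perp$. Duality has the following standard properties:
\begin{itemize}
\item it exchanges the ranks $N$ and $m-N$, and exchanges $d_j$ with $c_j$;
\item the determinants of $v^*$ are, up to signs and a common factor, the complementary determinants of $v$;
\item multiplying $v_j$ by $\mu\in F^*$ multiplies $v_j^*$ by $\mu^{-1}$.
\end{itemize}

If $v$ consists of four pairwise independent vectors in a plane, put $b(v)=\{r(v_1,v_2,v_3,v_4)\}_2$. Put $b(v)=0$ for all other $4$-configurations. Then $b$ is alternating and invariant under rescaling of the vectors. The description of the determinants of $v^*$ gives $b(v^*)=b(v)$.

For a $5$-configuration $v$ of rank $2$, choose a volume form and let $\Delta_{ij}$ be the determinants. Put
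\begin{equation}\label{phi}
\varphi(v)=\sum_{i=1}^5(-1)^i\,b(d_iv)\otimes\prod_{j:\ \Delta_{ij}\ne0}\Delta_{ij}\ \in\ B_2(F)\otimes F^* .
\end{equation}
Put $\varphi(v)=0$ in all other ranks, and
$$
\psi(v)=\varphi(v)+\varphi(v^*).
$$

\begin{lemma}\label{basic}
Let $v$ be a $5$-configuration.

a) $b(\partial v)=0$.

b) $\varphi(v)$ does not depend on the volume form. The function $\psi$ is alternating, and $\psi(v)=0$ if some $v_j=0$.

c) If $v'$ is obtained from $v$ by multiplying $v_j$ by $\mu\in F^*$, then
\begin{equation}\label{scale}
\psi(v')-\psi(v)=3(-1)^j\bigl(b(d_jv)-b(c_jv)\bigr)\otimes\mu .
\end{equation}
\end{lemma}

{\bf Proof.} All terms vanish unless the rank is $2$ or $3$. Suppose that it is $2$.

If $v_l=0$, then $d_lv=c_lv$, and $b$ vanishes on all other faces. The $l$-th product in (\ref{phi}) is empty. So $b(\partial v)=0$, $\varphi(v)=0$, and both sides of (\ref{scale}) vanish.

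If no vector is zero, all $b(c_iv)$ vanish. Put $\beta_i=(-1)^ib(d_iv)$. There are three cases.

i) The vectors are pairwise independent. Then $\sum\beta_i=0$ by the five-term relation, and each product in (\ref{phi}) has four factors. Rescaling $v_j$ adds $(4\beta_j+\sum_{i\ne j}\beta_i)\otimes\mu=3\beta_j\otimes\mu$.

ii) Exactly one pair $v_s,v_t$ is proportional. Then $\beta_s=-\beta_t$, the other $\beta_i$ vanish, and the two relevant products have three factors each. Rescaling $v_j$ adds $3\beta_j\otimes\mu$ if $j\in\{s,t\}$, and $(\beta_s+\beta_t)\otimes\mu=0$ otherwise.

iii) More than one pair is proportional. Then all $\beta_i$ vanish.

In each case we obtain a), c) and independence of the volume form. Statements a) and c) in rank $3$ follow by duality. If $v$ has rank $3$ and a zero vector, then four vectors of $v^*$ lie on a line, so $\varphi(v^*)=0$. Finally, $\varphi$ is alternating because $b$ is. \hfill$\Box$

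\begin{theorem}\label{six}
For every $6$-configuration $v$ over $F$ one has $\psi(\partial v)\in\cI(F)$.
\end{theorem}

The proof is given in the appendix.

\medskip\noindent
{\bf 5. Comparison with $c_{2,3}$.}
For five vectors in general position in $F^3$, Goncharov's cochain is
$$
f_5(v)=\tfrac12\,{\rm Alt}_5\bigl(\{r(v_1|v_2,v_3,v_4,v_5)\}_2\otimes\Delta(v_1,v_2,v_3)\bigr).
$$
Here ${\rm Alt}_5$ is the signed sum over permutations, and the cross-ratio is taken in $F^3/Fv_1$. By [G1, Theorem 2.3], six vectors in general position in $F^3$ satisfy
\begin{equation}\label{gonch}
\sum_j(-1)^jf_5(d_jv)\in\cI(F).
\end{equation}

For a tuple $a$ of matrices and $|i|=N$, let $M(i)$ be the determinant of the columns $a_s^t$, $t\le i_s$. Call $a$ {\it generic} if all $M(i)$ are nonzero. Since $F$ is infinite, generic tuples compute the homology of $SL_N(F)$ and $GL_N(F)$. Up to an overall sign, which plays no role here, $c_{2,3}(\kappa)$ is defined as follows ([G1, s.~2.6--2.7]). Represent the Hurewicz image of $\kappa$ by a cycle of generic $5$-tuples, with $N\ge3$, and apply the map
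\begin{equation}\label{c23}
a\longmapsto\sum_{|i|=N-3}f_5(w(i)).
\end{equation}

\begin{proposition}\label{compare}
Let $z$ be any cycle of $5$-tuples in $SL_N(F)$, $N\ge3$, which represents the Hurewicz image of $\kappa\in K_4(F)$. Then $\psi(Tz)$ is a cocycle representing $c_{2,3}(\kappa)$.
\end{proposition}

{\bf Proof.} Let $w$ be a $5$-configuration of rank $2$ in general position. The five-term relation gives the first of the following identities. The second, for $v$ of rank $3$ in general position, follows from it by duality:
\begin{equation}\label{two}
\sum_j(-1)^jb(d_jw)\otimes\prod_{J\not\ni j}\Delta_J=-\varphi(w),\qquad
\sum_j(-1)^jb(c_jv)\otimes\prod_{I\ni j}\Delta_I=-\varphi(v^*).
\end{equation}
In the sum ${\rm Alt}_5$ each term $b(c_jv)\otimes\Delta_I$ with $j\in I$ occurs four times, with sign $(-1)^{j-1}$. Therefore
\begin{equation}\label{f5}
f_5(v)=2\varphi(v^*).
\end{equation}

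By Theorem \ref{six} we may replace $z$ by a homologous cycle of generic tuples in $SL_N(F)$. For a generic $5$-tuple $a$ we have $\psi(Ta)=S_2(a)+S_3(a)$, where
$$
S_2(a)=\sum_{|i|=N-2}\varphi(w(i)),\qquad S_3(a)=\sum_{|i|=N-3}\varphi(w(i)^*).
$$
Define an $SL_N(F)$-invariant function on generic $4$-tuples by
$$
H(a)=\sum_{|i|=N-2}b(w(i))\otimes\prod_{s<t}M(i+e_s+e_t).
$$
For a generic $5$-tuple, the first identity in (\ref{two}) gives
$$
-S_2(a)=\sum_j(-1)^j\sum_{|i|=N-2}b(d_jw(i))\otimes\prod_{s<t;\ s,t\ne j}M(i+e_s+e_t).
$$
The terms with $i_j=0$ add up to $H(\partial a)$. In the other terms $d_jw(i)=c_jw(i-e_j)$, so by the second identity they add up to $-S_3(a)$.

Hence $S_2(z)=S_3(z)$ for the cycle $z$, and $\psi(Tz)=2S_3(z)$. By (\ref{f5}) this is the value of (\ref{c23}) on $z$. \hfill$\Box$

\section{Proof of the main theorem}

{\bf 1. Proof of Theorem \ref{curves} for arbitrary genus.}
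Let $R$ be the coordinate ring of $X-\{O\}$, and put $F=k(X)$, $D=5p$. The Hurewicz image of the restriction of $\kappa$ to $K_4(R)$ is represented by a cycle $z$ of $5$-tuples in $SL_N(R)$, for some $N\ge3$. By Theorem \ref{reduce}, $Tz$ is homologous to a combination $y$ of $D$-small configurations. By Theorem \ref{six} and Proposition \ref{compare}, $\psi(y)$ is a cocycle representing $c_{2,3}(\kappa)$.

It remains to examine $\psi(v)$ for one $D$-small configuration $v$ of rank $2$ or $3$. Twist $\det\cE(v)$ by a nonnegative multiple of $O$ to get a line bundle $\cM$ of degree $D$. By (\ref{index}), the determinants of $v$ are sections of $\cM$, and at most one of them is nonzero at $O$. Let $w$ be whichever of $v$, $v^*$ has rank $2$, so that $\psi(v)=\varphi(w)$. Up to sign, its determinants $\Delta_{ij}$ are these same sections.

Fix a nonzero determinant $\Delta_0$. By (\ref{phi}), $\varphi(w)$ is a combination of terms $\{f\}_2\otimes g$. In each of them $g=\Delta_{ij}/\Delta_0$, and $f$ is the cross-ratio of four pairwise independent vectors, say $w_1,\dots,w_4$. Thus $\deg g\le D$. Up to sign, $f$ and $1-f$ are ratios of two of the three sections
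$$
\Delta_{12}\Delta_{34},\qquad\Delta_{13}\Delta_{24},\qquad\Delta_{14}\Delta_{23}
$$
of $\cM^2$. At least two of these vanish to order $\ge2$ at $O$. So does the third, by the Pl\"ucker relation. Hence $\deg f\le2D-2$.

Every zero or pole of $f$, $1-f$, $g$ lies in the divisor of a nonzero section of $\cM$, so it has degree at most $D$.

\medskip\noindent
{\bf 2. The case of elliptic curves.}
Let $p=1$, so that $\deg\cM=5$. We lower the bound for $\deg f$ from $8$ to $7$. For any vector $u\ne0$ in the plane of $w_1,\dots,w_4$, Lemma \ref{basic}a) writes $\{f\}_2$ as a signed sum of the four elements $b(u,w_i,w_j,w_l)$. Each of these is either $0$ or $\{f'\}_2$, where $f'$ and $1-f'$ are, up to sign, ratios of the products
\begin{equation}\label{prod}
\Delta(u,w_i)\Delta_{jl},\qquad\Delta(u,w_j)\Delta_{il},\qquad\Delta(u,w_l)\Delta_{ij}.
\end{equation}
Let $\cF$ be the rank two bundle generated by $w_1,\dots,w_4$. Then $\det\cF$ is the subsheaf of $\cM$ generated by their six determinants.

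i) Suppose that $\deg\cF\le4$. Enlarge $\cF$ at $O$ to a bundle $\cF'$ of degree $4$. The bundle $\cF'(-O)$ has degree $2$, so it has a section $u\ne0$. The products (\ref{prod}) are then sections of $(\det\cF')^2(-O)$, which has degree $7$.

ii) Suppose that $\deg\cF=5$. Then $\det\cF=\cM$, and exactly one determinant, say $\Delta_{12}$, is nonzero at $O$. So $w_3$ and $w_4$ vanish at $O$. The bundle $\cF(-2O)$ has degree $1$, so it has a section $u\ne0$. Each product (\ref{prod}) involves $u$ and at least one of $w_3,w_4$. It is therefore a section of $\cM^2(-3O)$, which has degree $7$.

In both cases $\deg f'\le7$. Each factor in (\ref{prod}) is a section of a line bundle of degree at most $5$, so the bound on the points is preserved. This completes the proof of Theorem \ref{curves}. \hfill$\Box$

\medskip\noindent
{\bf 3. The regulator.}
For $\xi=\sum q_i\{f_i\}_2\otimes g_i$ over $\Q(E)$ put
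$$
K(\xi)=\sum q_iK_3({\rm div}\,g_i,\ {\rm div}\,f_i,\ {\rm div}(1-f_i)).
$$
We use three results of [G1].

(A) ([G1, s.~3.1].) On any complex variety there is a real $1$-form $\eta(\xi)$, linear in $\xi$ and closed when $\delta\xi=0$. For $\xi=\{f\}_2\otimes g$ it is a fixed linear combination of
$$
\mathcal L_2(f)\,d\arg g\quad\mbox{and}\quad
\log|g|\,\bigl(\log|1-f|\,d\log|f|-\log|f|\,d\log|1-f|\bigr).
$$
Moreover $\eta(\{f\}_2\otimes f)=d\mathcal L_3(f)$. Here $\mathcal L_2$ and $\mathcal L_3$ are the single-valued polylogarithms, which are continuous on $\mathbb P^1(\C)$.

(B) ([G1, Theorems 3.3 and 3.4].) For cocycles $\xi$, the number $K(\xi)$ is a fixed nonzero multiple of $\int_{E(\C)}\eta(\xi)\wedge\bar\omega$.

(C) ([G1, Theorem 2.1 and s.~3.8], based on [Be].) If $E$ is modular, there is $\kappa\in K_4(E)$ such that a cocycle representing $c_{2,3}(\kappa)$ satisfies (\ref{c2}) modulo torsion and satisfies (\ref{L}).

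\medskip\noindent
{\bf 4. Proof of Theorem \ref{main}.}
The curve $E$ is modular by [BCDT]. Take $\kappa$ as in (C), and let $\xi$ be the representative of $c_{2,3}(\kappa)$ given by Theorem \ref{curves}. It differs from the cocycle in (C) by a coboundary.

Coboundaries do not affect (\ref{c2}), since ${\rm ord}_x(f)\{f(x)\}_2=0$. They do not affect $K$ either, by (A), (B) and the Stokes formula. So $\xi$ satisfies (\ref{L}), and it satisfies (\ref{c1}) and (\ref{c2}) modulo torsion.

Only finitely many $x$ give a nontrivial condition (\ref{c2}). Hence a positive multiple of the formal sum $\xi$ has integer coefficients and satisfies (\ref{c1}) and (\ref{c2}) exactly. By repeating terms, and replacing $g_i$ by $g_i^{-1}$ where necessary, we make all coefficients equal to $1$. The bounds are unchanged. \hfill$\Box$

\medskip\noindent
{\bf 5. Proof of Theorem \ref{lower}.}
b) The sum of two conjugate points of degree $2$ is rational, hence equal to $O$. So all the divisors in question are invariant under $x\mapsto-x$. Since $K_3(-x,-y,-z)=-K_3(x,y,z)$, every term of the sum vanishes.

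a) Write $E$ in the form $y^2=\mbox{cubic in }x$, and let $R$ be the coordinate ring of $E-\{O\}$. Then $R^*=\Q^*$ and ${\rm Pic}\,R=E(\Q)=0$, so $R$ is a principal ideal domain. Every $h\in R$ is uniquely of the form $h_0(x)+h_1(x)y$. Let $\tilde h$ be the same expression in the polynomial ring $\Q[x,y]$.

Choose a generator $\varpi$ of each nonzero prime ideal of $R$. Define a homomorphism $\lambda$ from $\Q(E)^*$ to the nonzero rational functions on the plane by $\lambda(\varpi)=\tilde\varpi$ and $\lambda|_{\Q^*}={\rm id}$. Then $\lambda(h)$ restricts to $h$ on $E$.

An element of $R$ involving $y$ has a pole of order at least $3$ at $O$. So if $h\ne0$ has pole order at most $5$, at most one of its prime factors, counted with multiplicity, involves $y$. In that case $\lambda(h)=\tilde h$.

A function $f\ne1$ of degree at most $5$ is a ratio $h/h'$ of two such elements, and $h'-h$ is again such an element. Therefore $\lambda(1-f)=1-\lambda(f)$. Applying $\Lambda^3\lambda$ to (\ref{c1}), we see that
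$$
\tilde\xi=\sum\{\lambda(f_i)\}_2\otimes\lambda(g_i)
$$
is a cocycle on the plane. It restricts to $\xi=\sum\{f_i\}_2\otimes g_i$ on $E$.

By (A), $\eta(\tilde\xi)$ is closed on the complement $Y\subset\C^2$ of finitely many curves $\tilde\varpi=0$. The group $H^1(Y,\R)$ is spanned by the forms $d\arg h_j$, where $h_j$ runs through the irreducible factors over $\C$ of these polynomials. No $h_j$ vanishes identically on $E$. So outside a finite subset of $E(\C)$,
$$
\eta(\xi)=\sum_jt_j\,d\arg h_j+d\Phi
$$
with $t_j\in\R$ and a smooth function $\Phi$.

In a local coordinate $t$ at a removed point, $d\Phi=O(|t|^{-1}\log^2|t|)$. So $\Phi$ grows at most like a power of $\log|t|$. Also $d\arg h_j\wedge\bar\omega=-i\,d\log|h_j|\wedge\bar\omega$. The Stokes formula now gives $\int\eta(\xi)\wedge\bar\omega=0$, and $K(\xi)=0$ by (B). \hfill$\Box$

\section{Generalizations}

Theorem \ref{reduce} holds in every degree, but the formula for $\psi$ is special to weight three. In this chapter we replace it by a natural map from configurations back to matrices. Its existence is enough to give a bound.

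\medskip\noindent
{\bf 1. Configurations over absolutely flat rings.}
Let $\mathcal A$ be the category of countable commutative absolutely flat (von Neumann regular) $\Q$-algebras. Over $A\in\mathcal A$, a finitely generated submodule of a finitely generated projective module is a direct summand. Define $\cC_*(A)$ as in s.~2.1, with the $v_i$ generating $P$ and $P_I=\sum_{i\in I}Av_i$. This is a functor of $A$, and for fields it is the previous complex.

The isomorphism classes of $m$-configurations over $A$ are the $A$-points of $\coprod_N{\rm Gr}(N,m)$. The ring $A$ is reduced, and constructible subsets of ${\rm Spec}\,A$ are open and closed. So an $A$-point amounts to a splitting of $A$ into factors indexed by the Schubert cells, together with a point of each cell over the corresponding factor.

Consequently this functor is represented by a ring $A_m\in\mathcal A$, the finite product of the absolutely flat hulls of the coordinate rings of the cells. By Yoneda's lemma, its linearization is a projective functor from $\mathcal A$ to vector spaces. The same holds for the direct summand $\cC_m$.

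\medskip\noindent
{\bf 2. The map back to the bar complex.}
Let ${\rm Bar}_*(A)$ be the rational bar complex of $GL(A)$.

\begin{proposition}\label{back}
There is a chain map $\rho:\cC_{*+1}(A)\to{\rm Bar}_*(A)$, natural in $A\in\mathcal A$, with the following property. Let $F\in\mathcal A$ be a field and $m\ge1$. If a cycle $z$ of $GL_N(F)$ represents the Hurewicz image of an element of $K_m(F)$, then $\rho(Tz)$ is homologous to $\pm z$ in $GL(F)$.
\end{proposition}

{\bf Proof.} The complex $\cC_*$ is a bounded below complex of projective functors. So it suffices to construct $\rho$ in the derived category of functors on $\mathcal A$, that is, as a map of diagrams of rational spectra. Let $K(A)$ be the connective $K$-theory spectrum.

i) {\it A map $\cC_*(A)\to\Sigma K(A)_\Q$.} Waldhausen's space $|iS_\bullet A|$ of filtered projective modules is $\Omega^\infty\Sigma K(A)$, see [Wa]. We take its chains relative to the contractible subspace of zero diagrams. Send an $n$-configuration to
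$$
\sum_{\sigma\in S_n}{\rm sgn}(\sigma)\,\bigl(0\subset P_{\{\sigma1\}}\subset P_{\{\sigma1,\sigma2\}}\subset\dots\subset P\bigr).
$$
To make this strictly natural, present each $P_J/P_I$ as a quotient of $A^{|J-I|}$, using the vectors indexed by $J-I$ in increasing order. The inner faces cancel in pairs, and the outer faces give $\sum(-1)^j(d_j-c_j)$. So we obtain a chain map $\nu$. We compose it with the counit $\Sigma^\infty\Omega^\infty\to{\rm id}$.

ii) {\it The effect on $Tz$.} Let $G=GL_N(F)$, and let $\mathcal P$ be the nerve of the poset of all subspaces of $F^N$. Taking subquotients maps the homotopy orbit space $\mathcal P_{hG}$ to $|iS_\bullet F|$. On the $G$-fixed edge $0\subset F^N$ this is the standard map $\Sigma BG_+\to|iS_\bullet F|$.

Triangulate the grids $i\mapsto P(i)$ of s.~2.3. This gives an equivariant map from the standard free resolution of $\Q$ to $C_{*+1}(\mathcal P,\{0,F^N\})$. It induces $\nu T$ on homology, since a subquotient is canonically isomorphic to its presentation in i). In degree zero it sends a matrix to a path from $0$ to $F^N$.

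Since $\mathcal P$ is contractible, the inclusion of the fixed edge is a weak equivalence. Hence $\nu T$ agrees on homology, up to sign, with the standard map. So if $z$ represents the Hurewicz image of $\kappa$, the map in i) sends $Tz$ to $\pm\kappa\in K_m(F)_\Q$.

iii) {\it Removing $K_0$.} Let $A'\subset A$ be the $\Q$-subalgebra generated by the idempotents. Then $K_0(A')=K_0(A)$, and $A'$ is the filtered union of its subalgebras $\Q^S$ with $S$ finite. Since $K$-theory commutes with finite products and filtered colimits,
$$
K(A')_\Q\simeq K_0(A')\otimes K(\Q)_\Q
$$
naturally in $A$. The unit of $K(\Q)_\Q$ therefore gives a natural section of $K(A)_\Q\to K_0(A)_\Q$. We obtain a natural retraction $K(A)_\Q\to W_\Q$, where $W=\tau_{\ge1}K(A)$.

iv) {\it A natural Hurewicz map.} Let $B$ be the reduced rational chains of $\Omega^\infty W=BGL(A)^+$. They are naturally equivalent to the reduced bar complex. The homology of $B$ is $\bigoplus_{j\ge1}{\rm Sym}^j(\pi_*W_\Q)$, with graded symmetric powers.

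Multiplication by $2$ on $W$ induces a natural endomorphism $\theta$ of $B$, which acts on the $j$-th summand by $2^j$. Let $B'$ be the fibre of $B\to B[(\theta-2)^{-1}]$. Its homology is the summand $j=1$, so the counit gives an equivalence $B'\to W_\Q$. The composite $W_\Q\simeq B'\to B$ is natural and induces the Hurewicz homomorphism.

The composite of the maps in i), iii) and iv) is the required $\rho$, by ii). \hfill$\Box$

\medskip\noindent
{\bf 3. Proof of Theorem \ref{all}.}
Apply $\rho$ to the universal configuration over $A_{m+1}$. The result is one finite chain of matrices. On each factor of $A_{m+1}$, their entries are obtained from the coordinates of the Schubert cell by finitely many ring operations and weak inversions. Under a homomorphism to a field, a weak inverse becomes the ordinary inverse or $0$.

Let $v$ be an $(m+1)p$-small $(m+1)$-configuration over the coordinate ring $R$ of $X-\{O\}$. Its coordinates in its Schubert cell over $k(X)$ are ratios of determinants, so they have degree at most $(m+1)p$. The degree of a sum or product of two functions is at most the sum of their degrees. By naturality, the matrices in $\rho(v)$ have size and degrees bounded in terms of $m$ and $p$.

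Now represent the given class by a cycle $z$ of $GL_N(R)$. By Theorem \ref{reduce}, $Tz$ is homologous to a combination $y$ of such configurations. By Proposition \ref{back}, $\pm\rho(y)$ is the required cycle. \hfill$\Box$

\medskip\noindent
{\bf 4. Proof of Corollary \ref{four}.}
Take the cycle given by Theorem \ref{all} for $m=6$, with $C\ge4$. Write it as a combination of tuples $(a_1,\dots,a_7)$ whose entries have bounded degree.

We first make it generic. Fix $u_1,\dots,u_7\in GL_C(\Q)$. Subdivide each simplex barycentrically, and attach to the barycentre of the face $I$ the matrix $a_{\min I}\,u_{|I|}$. This is an equivariant map of the standard resolution in the relevant degrees, so it preserves the homology class. Since $GL_C(\Q)$ is Zariski dense, a general choice of the $u_t$ makes the finitely many resulting tuples generic. The degrees remain bounded independently of this choice.

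On a generic cycle, the class of [GR, s.~1.2 and chapter 7] is computed in two steps. First, a universal formula assigns to each $7$-tuple an element of $(B_3(F)\otimes F^*)\oplus\Lambda^2B_2(F)$ whose arguments are rational functions of the matrix entries. Second, each term $\{x\}_2\wedge\{y\}_2$ is removed using the coboundary of the symbol $\{x,y\}_{3,1}$. This replaces it by a fixed combination of terms $\{f\}_3\otimes g$, with $f$ and $g$ rational functions of $x$ and $y$.

Both steps involve only finitely many fixed rational functions, so the degrees stay bounded in terms of $p$. The residues and the regulator of a cocycle depend only on its class, which gives the statement about $L(E,4)$. \hfill$\Box$

\section{Appendix}

{\bf Proof of Theorem \ref{six}.}
The function $v\mapsto\psi(\partial v)$ is alternating, and $\psi(\partial v^*)=-\psi(\partial v)$. So we may permute the vectors and pass to the dual configuration.

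\medskip
i) {\it Some $v_j$ is zero.} Then $d_jv=c_jv$, and every other face contains a zero vector. So $\psi(\partial v)=0$ by Lemma \ref{basic}b).

\medskip
ii) {\it Two nonzero vectors are proportional.} Since $\psi$ is alternating, it vanishes when two vectors are equal. Hence (\ref{scale}) gives, for any $4$-configuration $u$ and $\mu\in F^*$,
\begin{equation}\label{par}
\psi(u_1,u_2,u_3,u_4,\mu u_4)=-3\,b(u)\otimes\mu .
\end{equation}
Write $v=(w_1,\dots,w_5,\mu w_5)$. By (\ref{par}), the faces with $j\le4$ contribute
$$
-3\sum_{j\le4}(-1)^j\bigl(b(d_jw)-b(c_jw)\bigr)\otimes\mu .
$$
The faces $c_5v$ and $c_6v$ cancel. By (\ref{scale}), the remaining two faces contribute
$$
\psi(d_6v)-\psi(d_5v)=-3(-1)^5\bigl(b(d_5w)-b(c_5w)\bigr)\otimes\mu .
$$
The total is $-3\,b(\partial w)\otimes\mu$, which is zero by Lemma \ref{basic}a).

\medskip
We may now assume that the vectors of $v$, and also those of $v^*$, are pairwise independent. The rank is then $2$, $3$ or $4$. Rank $4$ is dual to rank $2$.

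\medskip
iii) {\it Rank $2$.} The faces $c_jv$ have rank $1$ and contribute nothing. For $i\ne j$, let $\beta_{ji}$ be the value of $b$ on the configuration obtained by omitting first $v_j$ and then $v_i$, multiplied by the signs of these two faces. Then $\beta_{ij}=-\beta_{ji}$. The five-term relation gives $\sum_i\beta_{ji}=0$, and hence also $\sum_j\beta_{ji}=0$. With $\Pi_i=\prod_{l\ne i}\Delta_{il}$ we get
$$
\psi(\partial v)=\sum_{i\ne j}\beta_{ji}\otimes\Pi_i-\sum_{i\ne j}\beta_{ji}\otimes\Delta_{ij}=0 .
$$

iv) {\it Rank $3$.} Put $U(v)=\sum_j(-1)^j\varphi(c_jv)$. All $c_jv$ have rank $2$ and all $d_jv$ have rank $3$, so
$$
\psi(\partial v)=U(v^*)-U(v).
$$
Our hypotheses are symmetric in $v$ and $v^*$. It is therefore enough to show that $U(v)\in\cI(F)$.

If $v$ is in general position, (\ref{f5}) gives $U(v)=\frac12\sum(-1)^jf_5(d_j(v^*))$. This lies in $\cI(F)$ by (\ref{gonch}).

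Otherwise choose $u_i\in F^3$ so that the vectors $v_i(t)=v_i+tu_i$ are in general position over $F(t)$. Consider the specialization map
$$
{\rm sp}:B_2(F(t))\otimes F(t)^*\longrightarrow B_2(F)\otimes F^*,\qquad
\{f\}_2\otimes g\longmapsto\{f(0)\}_2\otimes{\rm lc}(g),
$$
where ${\rm lc}(g)$ is the leading Laurent coefficient at $t=0$. It is well defined by [G2, \S1]; see also [G1, s.~2.2]. It sends $\{f\}_2\otimes f$ to $\{f(0)\}_2\otimes f(0)$ or to $0$. So it maps $\cI(F(t))$ into $\cI(F)$. It remains to check that
\begin{equation}\label{sp}
{\rm sp}\,\varphi(c_jv(t))=\varphi(c_jv).
\end{equation}

The vectors of $v^*$ are pairwise independent, so any four vectors of $v$ span $F^3$. Thus $w=c_jv$ has no three proportional vectors. It has no zero vector either. If four of its vectors include a proportional pair, exactly one of their three Pl\"ucker products vanishes. The corresponding cross-ratio of $w(t)=c_jv(t)$ then specializes to $0$, $1$ or $\infty$. So in all cases $b(d_iw(t))$ specializes to $b(d_iw)$.

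This proves (\ref{sp}) if $w$ has no proportional pair. If it has two such pairs, both sides vanish. If it has exactly one pair $w_l,w_n$, the two sides differ by
$$
\bigl((-1)^lb(d_lw)+(-1)^nb(d_nw)\bigr)\otimes{\rm lc}\,\Delta_{ln}(t).
$$
This is zero by case ii) in the proof of Lemma \ref{basic}. \hfill$\Box$

\bigskip\noindent
{\bf REFERENCES}
\begin{itemize}
\item[{[ABGW]}] Alekseyevskaya T.V., Borovik A.V., Gelfand I.M., White N.: {\it Matroid homology}. The Gelfand Mathematical Seminars 1996--1999, Birkh\"auser, 2000.
\item[{[AR]}] Ash A., Rudolph L.: {\it The modular symbol and continued fractions in higher dimensions}. Invent. Math. 55 (1979).
\item[{[Be]}] Beilinson A.A.: {\it Higher regulators of modular curves}. Contemp. Math. 55 (1986).
\item[{[Bo]}] Bolbachan V.: {\it On functional equations for the elliptic dilogarithm}. arXiv:1906.05068.
\item[{[BCDT]}] Breuil C., Conrad B., Diamond F., Taylor R.: {\it On the modularity of elliptic curves over $\Q$: wild 3-adic exercises}. J. Amer. Math. Soc. 14 (2001).
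\item[{[BCGP]}] Brown F., Chan M., Galatius S., Payne S.: {\it Hopf algebras in the cohomology of $\mathcal A_g$, $GL_n(\mathbb Z)$, and $SL_n(\mathbb Z)$}. Preprint, 2024.
\item[{[Br]}] Brunault F.: {\it On the $K_4$ group of modular curves}. arXiv:2009.07614.
\item[{[BZ]}] Brunault F., Zudilin W.: {\it Modular regulators and multiple Eisenstein values}. arXiv:2303.15554.
\item[{[D]}] Deninger C.: {\it Higher order operations in Deligne cohomology}. Invent. Math. (1995).
\item[{[G1]}] Goncharov A.B.: {\it Deninger's conjecture on $L$-functions of elliptic curves at $s=3$}. arXiv:alg-geom/9512016. Numbering refers to this version.
\item[{[G2]}] Goncharov A.B.: {\it Geometry of configurations, polylogarithms, and motivic cohomology}. Adv. Math. 114 (1995), 197--318.
\item[{[G3]}] Goncharov A.B.: {\it Explicit construction of characteristic classes}. Adv. Soviet Math. 16 (1993), 169--210.
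\item[{[GR]}] Goncharov A.B., Rudenko D.: {\it Motivic correlators, cluster varieties and Zagier's conjecture on $\zeta_F(4)$}. arXiv:1803.08585.
\item[{[J]}] de Jeu R.: {\it On $K_4^{(3)}$ of curves over number fields}. Invent. Math. 125 (1996).
\item[{[LS]}] Lee R., Szczarba R.H.: {\it On the homology and cohomology of congruence subgroups}. Invent. Math. 33 (1976).
\item[{[Q]}] Quillen D.: {\it Finite generation of the groups $K_i$ of rings of algebraic integers}. Lecture Notes in Math. 341 (1973).
\item[{[R]}] Rudenko D.: {\it The strong Suslin reciprocity law}. arXiv:1511.00520.
\item[{[Wa]}] Waldhausen F.: {\it Algebraic $K$-theory of spaces}. Lecture Notes in Math. 1126 (1985).
\item[{[We]}] Wendt M.: {\it Homology of $GL_3$ of function rings of elliptic curves}. arXiv:1501.02613.
\end{itemize}

\end{document}
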